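\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\mst}{\mathrm{mst}}
\newcommand{\drop}{\mathrm{drop}}
\newcommand{\price}{\mathrm{price}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Approximating Stochastic Steiner Tree Using a Bridge Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an improved approximation for two-stage \textsc{Stochastic Steiner Tree}. In this problem we buy some edges knowing only the distribution of a set of terminals. The terminals are then revealed, and we finish connecting them to a root at inflated prices.

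We obtain a $2.754$-approximation, even when the distribution is available only through samples. The previous best guarantee was $2+\ln 4+\epsilon\approx 3.39$, from the boosted sampling algorithm of Gupta, P\'al, Ravi, and Sinha (2004). That bound had since changed only through better algorithms for ordinary \textsc{Steiner Tree}.

Our algorithm builds on the sampling form of the Bridge Lemma that B\"ohm, Friggstad, M\"omke, and Spoerhase introduced for routing problems. We apply it to small pieces of a solution that span both stages, so one purchase lowers the cost of a spanning forest in every scenario at once. We also show that the forests connecting sampled scenarios to one another can be paid for by charging twice only the pendant edges of an optimum solution.
\end{abstract}

\section{Introduction}

We study the rooted two-stage \textsc{Stochastic Steiner Tree} problem (SST). The input has a metric $(V,c)$ on $n$ points, a root $r\in V$, and \emph{scenarios} $A_1,\dots,A_m\subseteq V\setminus\{r\}$. Scenario $i$ occurs with probability $p_i$, and if it does, all edge costs are multiplied by an inflation factor $\sigma_i\ge1$. We call $w_i:=\sigma_ip_i$ its \emph{weight}.

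A solution consists of first-stage edges $F_0$ and second-stage edges $F_1,\dots,F_m$ such that $F_0\cup F_i$ connects $A_i$ to $r$ for every $i$. The goal is to minimize
\[ c(F_0)+\sum_{i=1}^m w_i\,c(F_i). \]
Instances on general graphs reduce to this form by taking the metric completion.

There are two standard input models. In the \emph{explicit model} the scenarios and their weights are listed. In the \emph{black-box model} there may be exponentially many scenarios, all with the same inflation factor $\sigma$, and we can only draw independent samples. There the algorithm outputs $F_0$, computes $F_i$ once it is shown $A_i$, and may take time polynomial in $\sigma$.

\subsection{Previous Work}

Immorlica, Karger, Minkoff, and Mirrokni~\cite{IKMM04} gave a logarithmic approximation for SST. Gupta, P\'al, Ravi, and Sinha~\cite{GPRS11} gave a $(\rho+2)$-approximation, where $\rho$ is the ratio available for \textsc{Steiner Tree}. Their \emph{boosted sampling} algorithm draws $\sigma$ scenarios, buys a Steiner tree on their union, and attaches the realized scenario to it by a spanning forest. The ratio was $3.55$ at the time and became $3.39$ with the bound $\rho=\ln4+\epsilon$ of Byrka, Grandoni, Rothvo{\ss}, and Sanit\`a~\cite{BGRS13}. We know of no better guarantee in either model. LP rounding gives a larger constant in the explicit model~\cite{GRS07}. Other work treats the unrooted and forest versions~\cite{GP05,GK09} or develops heuristics~\cite{MZBM26}.

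If every scenario is a single point, SST is the \textsc{Single-Sink Rent-or-Buy} problem. For that case, Eisenbrand, Grandoni, Rothvo{\ss}, and Sch\"afer~\cite{EGRS10} improved $3.55$ to $2.92$ by sampling at a lower rate and treating the two parts of the optimum separately. We do both as well. Their \emph{core detouring} argument, extended in~\cite{GR10}, reroutes each client along a connected subgraph that it joins at one point. In general SST the optimum first stage can be disconnected, and a scenario can enter and leave it many times.

The Bridge Lemma originates in~\cite{BGRS13}. B\"ohm, Friggstad, M\"omke, and Spoerhase~\cite{BFMS24} recast it as a statement about sampling: if each node fails to become a root with probability at most $\gamma$, the expected cost of a cheapest rooted spanning forest shrinks by the factor $\gamma$. They used this to approximate \textsc{Ordered TSP} and \textsc{$k$-Person TSP Path}, buying a random part of a fractional solution and completing it with a forest that has become cheap. Alimi and Ruderer~\cite{AR26} refine the method for those problems. We carry the same plan over to SST.

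Several other known ideas appear below. Greedily buying small components to shrink a spanning tree is due to Zelikovsky~\cite{Zel96}. Paying for only part of a component and leaving its other edges optional is due to Robins and Zelikovsky~\cite{RZ05}. We cut trees into small parts as Borchers and Du do~\cite{BD97}, and we weight our greedy steps as in the distorted greedy algorithm of Harshaw, Feldman, Ward, and Karbasi~\cite{HFWK19}.

\subsection{Our Results}

Let
\[ \rho^*:=2+\ln2\cdot\bigl(1+e^{-1-1/\ln2}\bigr)<2.7535. \]

\begin{thm}\label{thm:main}
For every fixed $\epsilon>0$, SST has a randomized algorithm that runs in expected polynomial time and has expected cost at most $(\rho^*+\epsilon)\cdot\OPT$. This holds in both the explicit and the black-box model.
\end{thm}

We use the Bridge Lemma in the following form, in which a sampled object may contribute any set of new edges.

\begin{thm}\label{thm:bridge}
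Let $G$ be a connected multigraph and let $E_1,\dots,E_\nu$ be sets of additional edges on its nodes, all costs being nonnegative. For $I\subseteq[\nu]$, let $\mst(I)$ be the minimum spanning tree cost after adding $\bigcup_{j\in I}E_j$ to $G$. If $I$ is random and ${\bf Pr}[j\notin I]\le\gamma\le 1$ for every $j$, then
\[ \E[\mst(I)]\le\gamma\cdot\mst(\emptyset)+(1-\gamma)\cdot\mst([\nu]). \]
\end{thm}

The version in~\cite{BFMS24} is the case in which the roots are contracted to one node and $E_j$ is a single zero-cost edge from node $j$ to that node. The extension is easy. Most of our work goes into finding objects to which it can be applied.

\subsection{Overview of our Algorithm}

We first sample scenarios at a rate $\alpha\approx0.63$ times their weights. Let $S$ consist of $r$ and the sampled terminals. This already gives a solution: buy a minimum spanning tree on $S$, and attach each scenario by a spanning forest rooted at $S$.

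To bound its cost, we superimpose the trees that an optimum solution uses for the sampled scenarios. An edge is \emph{pendant} if no other sampled scenario uses it or any edge below it. The usual analysis of spanning trees charges every edge twice. We show that, when both stages are counted together, only pendant edges need a second charge.

We then reduce this second charge with the Bridge Lemma. A \emph{piece} consists of a constant number of first-stage edges and a constant number of second-stage edges in every scenario. Buying it makes new edges available to all the spanning forests. We show that the pendant edges can be arranged into pieces, and that buying all these pieces removes both charges on pendant edges. Random draws that spend $\ln2$ times their total price obtain each piece with probability about $1/2$. By Theorem~\ref{thm:bridge}, a pendant edge is then charged $\ln2+\frac12\cdot2$ times in place of twice. The algorithm does not know these pieces, but it can find the best piece in each round, which is at least as good as a random one.

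One difficulty is that the first stage is bought before the scenario is known, while the scenario affects which edges are pendant. We handle this by keeping a few extra \emph{hubs} along each pendant path.

\subsection{Notation and Preliminaries}\label{sec:prelim}

We write $[t]=\{1,\dots,t\}$ and $c(X,Y)=\min_{x\in X,y\in Y}c(x,y)$. For $R,A\subseteq V$ with $R\neq\emptyset$, let $c_R(A)$ be the minimum cost of a forest on the node set $R\cup A$ with exactly one node of $R$ in each component. We shorten $c_{\{r\}}$ to $c_r$. In a rooted tree, a leaf is a node without children.

\begin{lem}\label{lem:kruskal}
The minimum spanning tree cost of a connected multigraph is $\int_0^\infty(\kappa(\tau)-1)\,d\tau$, where $\kappa(\tau)$ is the number of components formed by the edges of cost at most $\tau$. Likewise, $c_R(A)$ is the integral over $\tau$ of the number of such components on $R\cup A$ that avoid $R$.
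\end{lem}
\begin{proof}
Kruskal's algorithm picks exactly $\kappa(\tau)-1$ edges of cost greater than $\tau$. For the second claim, contract $R$.
\end{proof}

Fix a rate $\alpha\in[\frac12,1]$, and put $\lambda=1/\alpha$ and $W=\sum_{i=1}^mw_i$. The \emph{sample} is a list $\cL=(i_1,\dots,i_t)$. Its length $t$ is Poisson with mean $\alpha W$, and its entries are independent, each equal to $i$ with probability $w_i/W$. The numbers of occurrences of the scenarios are therefore independent Poisson variables with means $\alpha w_i$. We set
\[ S=\{r\}\cup A_{i_1}\cup\dots\cup A_{i_t}, \]
and write $\cL-j$ for the list without its $j$th entry. As in~\cite{GPRS11}, we can treat the realized scenario as one of the sampled ones.

\begin{lem}\label{lem:exchange}
For every nonnegative function $g$,
\[ \E\Bigl[\sum_{i=1}^m w_i\,g(\cL,i)\Bigr]=\lambda\cdot\E\Bigl[\sum_{j=1}^t g(\cL-j,i_j)\Bigr]. \]
\end{lem}
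\begin{proof}
Given $t=s$, each pair $(\cL-j,i_j)$ is a list of $s-1$ independent draws together with one further independent draw. Now use $s\cdot{\bf Pr}[t=s]=\alpha W\cdot{\bf Pr}[t=s-1]$ and sum over $s\ge 1$.
\end{proof}

In the explicit model we may assume $w_i\le1$ for all $i$, so that $\E[t]\le m$. Indeed, we can lower any larger weight to $1$ and afterwards move the edges found for that scenario into the first stage. In the black-box model, $\E[t]\le\sigma$.

\section{A Bridge Lemma and a Bound on Rooted Forests}

We begin with Theorem~\ref{thm:bridge}. Its proof is the standard argument that monotone submodular functions are fractionally subadditive; see~\cite{Fei09}.

\begin{proof}[Proof of Theorem~\ref{thm:bridge}]
Let $\drop(I)=\mst(\emptyset)-\mst(I)$. For a threshold $\tau$, keep only the edges of cost at most $\tau$ and consider how much the sets $E_j$, $j\in I$, increase the rank of $G$ in the graphic matroid. This increase is a monotone submodular function of $I$. By Lemma~\ref{lem:kruskal}, $\drop$ is its integral over $\tau$, so $\drop$ is monotone and submodular too.

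Put $d_j=\drop([j])-\drop([j-1])\ge0$. Then
\[ \drop(I)=\sum_{j\in I}\bigl(\drop(I\cap[j])-\drop(I\cap[j-1])\bigr)\ge\sum_{j\in I}d_j. \]
Hence $\E[\drop(I)]\ge(1-\gamma)\sum_jd_j=(1-\gamma)\cdot\drop([\nu])$, which rearranges to the claim.
\end{proof}

To use the theorem we must bound the forests both before and after the new edges are added. The next lemma will do both.

Let $H$ be a multigraph on $V$ that is the union of trees $T_1,\dots,T_t$, all rooted at $r$. Each edge $uv$ of $H$ costs $c(u,v)$. An edge is \emph{shared} if it lies in at least two of the trees. An edge of $T_j$ is \emph{pendant} if neither it nor any edge below it in $T_j$ is shared. Let $D$ be the set of pendant edges.

\begin{lem}\label{lem:moats}
For each $j$, let $Q_j\subseteq V(T_j)$ contain all leaves of $T_j$ other than $r$. Put $Q=\{r\}\cup\bigcup_jQ_j$ and $R_j=\{r\}\cup\bigcup_{l\ne j}Q_l$. Then for every $\beta\in[0,1]$,
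\[ \beta\cdot c_r(Q)+\sum_{j=1}^tc_{R_j}(Q_j)\le(1+\beta)\bigl(c(H)+c(D)\bigr). \]
\end{lem}
\begin{proof}
We grow moats as in primal-dual algorithms~\cite{GW95}. For $\tau\ge0$, join two points of $Q$ if their distance is at most $2\tau$, and call the components \emph{clusters}. A cluster is \emph{active} if it avoids $r$, and \emph{lonely} if it avoids $R_j$ for some $j$. A lonely cluster is active and lies in $Q_j$, so this $j$ is unique. Since $R_j\cup Q_j=Q$ for all $j$, Lemma~\ref{lem:kruskal} shows that the left side equals
\begin{equation}\label{eq:clusters}
\int_0^\infty\bigl(2\beta\cdot\#\{\text{active clusters}\}+2\cdot\#\{\text{lonely clusters}\}\bigr)\,d\tau.
\end{equation}
The \emph{moat} of a cluster $C$ is $M=\{v\in V:c(v,C)\le\tau\}$. For fixed $\tau$ the moats are disjoint, and $M\cap Q=C$. An edge \emph{crosses} $M$ if exactly one of its ends lies in $M$.

First, the number of moats crossed by an edge $uv$, integrated over $\tau$, is at most $c(u,v)$. To see this, let $d_u=c(u,Q)$, $d_v=c(v,Q)$, and $\tau^*=(d_u+c(u,v)+d_v)/2$. The triangle inequality gives $\tau^*\ge d_u,d_v$. For $\tau\ge\tau^*$, the points of $Q$ nearest to $u$ and to $v$ are in one cluster, and its moat contains both $u$ and $v$. For $\tau<\tau^*$, each end lies in at most one moat, with $u$ in none before time $d_u$ and $v$ in none before time $d_v$. So the integral is at most $(\tau^*-d_u)+(\tau^*-d_v)=c(u,v)$.

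Now give each pendant edge the rate $2(1+\beta)$ and each other edge of $H$ the rate $1+\beta$. By the previous paragraph, it suffices to show that the rates of the edges crossing the moat $M$ of an active cluster add up to at least that cluster's contribution to the integrand in~\eqref{eq:clusters}.

Some edge of $H$ crosses $M$, because $H$ connects the cluster to $r\notin M$. As $1+\beta\ge2\beta$, this settles clusters that are not lonely. A lonely cluster contributes $2(1+\beta)$, so two crossing edges are enough.

Suppose then that the cluster avoids $R_j$ and that only one edge $e$ of $H$ crosses $M$. We show that $e$ is pendant. The tree $T_j$ meets $M$ and contains $r$, so $e\in T_j$ and all nodes of $T_j$ below $e$ lie in $M$. If $e$ or an edge below it belonged to some $T_l$ with $l\neq j$, then $T_l$ would have a node in $M$. That node lies on a path of $T_l$ from $r$ to a leaf. Both ends of the path are in $R_j$ and hence outside $M$, so two of its edges cross $M$. This is a contradiction.
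\end{proof}

\section{Approximating Stochastic Steiner Tree}

Fix an optimum solution $F_0^*,\dots,F_m^*$, and write $\OPT_1=c(F_0^*)$ and $\OPT_2=\sum_{i\ge1}w_ic(F_i^*)$. For each scenario $i$, fix a minimal tree $T(i)\subseteq F_0^*\cup F_i^*$ containing $A_i\cup\{r\}$, rooted at $r$.

Given a list $\cL=(i_1,\dots,i_t)$, let $T_j$ be a copy of $T(i_j)$. An edge of $F_0^*$ is the same edge in all copies that use it. Every other edge of $T_j$ is a new parallel edge belonging to $T_j$ alone. From now on $H$ is the union of these trees and $D$ is its set of pendant edges.

\begin{lem}\label{lem:expect}
We have $\E[c(H)]\le\OPT$, and for every $b>0$,
\[ \E[c(H)+b\cdot c(D)]\le\bigl(1+b\,e^{-1-1/b}\bigr)\OPT_1+(1+b)\,\alpha\,\OPT_2. \]
\end{lem}
\begin{proof}
The edges of $H$ outside $F_0^*$ have expected total cost at most $\alpha\,\OPT_2$. This gives the first claim and the last term of the second.

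The number of trees containing a given edge of $F_0^*$ is Poisson with some mean $y$. The edge lies in $H$ with probability $1-e^{-y}$. It can be pendant only if exactly one tree contains it, which has probability $ye^{-y}$. Its coefficient is therefore at most $1+(by-1)e^{-y}$, and this is largest at $y=1+1/b$.
\end{proof}

\subsection{Warmup Algorithm}

The lemmas so far already improve the guarantee of boosted sampling, once its rate is lowered.

\begin{algorithm}[h]
\caption{Stochastic Steiner Tree -- Warmup Algorithm}\label{alg:warm}
Draw the sample $\cL$ with $\alpha=0.68$\;
In the first stage, buy a $\rho$-approximate Steiner tree on $S$\;
In scenario $i$, buy a forest attaining $c_S(A_i)$\;
\end{algorithm}

Since $H$ connects $S$, the first stage has expected cost at most $\rho\cdot\E[c(H)]$. For the second stage, apply Lemma~\ref{lem:exchange} and then Lemma~\ref{lem:moats} with $Q_j=A_{i_j}$ and $\beta=0$:
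\[ \E\Bigl[\sum_iw_i\,c_S(A_i)\Bigr]=\lambda\cdot\E\Bigl[\sum_jc_{R_j}(Q_j)\Bigr]\le\lambda\cdot\E[c(H)+c(D)]. \]
Lemma~\ref{lem:expect} with $b=\lambda/(\rho+\lambda)$ bounds the total by
\[ \bigl(\rho+\lambda+\lambda e^{-2-\rho\alpha}\bigr)\OPT_1+(2+\rho\alpha)\OPT_2. \]
By~\cite{BGRS13}, we may take $\rho$ arbitrarily close to $\ln4$. Both coefficients are then below $2.95$.

\subsection{An Improved Approximation}\label{sec:improved}

We work in the explicit model until Section~\ref{sec:blackbox}. Assume $h=1/\epsilon$ is an integer, and set $k_0=(h+3)2^{h+1}$, $k=k_0^2$, and $w_0=1$.

A \emph{piece} is a tuple $P=(P_0,P_1,\dots,P_m)$ in which each $P_i$ is a set of at most $k$ edges on $V$. Its price is $\price(P)=\sum_{i=0}^mw_ic(P_i)$. The price of a family of pieces is the sum of their prices.

We maintain one auxiliary graph, called a \emph{layer}, for each $i=0,\dots,m$. Layer $0$ has node set $S$, and layer $i\ge1$ has node set $A_i\cup\{r\}$. A piece $P$ gives each node $a$ of layer $i$ a \emph{reach} $\Gamma_i(a)\subseteq V$:
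\begin{itemize}
\item If $i=0$ or $a\ne r$, then $\Gamma_i(a)$ is the component of $a$ in $(V,P_i)$.
\item If $i\ge1$, then $\Gamma_i(r)$ is the set of points connected to some point of $S$ in $(V,P_0\cup P_i)$.
\end{itemize}
Between every two nodes $a,a'$ of layer $i$, the piece \emph{offers} an edge of cost $c(\Gamma_i(a),\Gamma_i(a'))$.

For a family $\cP$ of pieces, let $\Phi_i(\cP)$ be the minimum spanning tree cost in layer $i$, using the edges offered by the empty piece and by the members of $\cP$. Put $\Phi(\cP)=\sum_{i=0}^mw_i\Phi_i(\cP)$. Adding pieces never increases $\Phi$.

\begin{lem}\label{lem:realize}
A family $\cP$ can be turned into a solution of cost at most $\price(\cP)+\Phi(\cP)$.
\end{lem}
\begin{proof}
Let $F_i$ contain $P_i$ for every $P\in\cP$. For each edge of a minimum spanning tree in layer $i$, also add to $F_i$ a cheapest edge between the two reaches that define its cost. Then $F_0$ connects $S$. So for $i\ge1$, all points in the reaches $\Gamma_i(r)$ are connected to $r$ in $F_0\cup F_i$, and the tree in layer $i$ shows that all of $A_i$ is too.
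\end{proof}

\begin{lem}\label{lem:start}
$\E[\Phi(\emptyset)]\le(1+\lambda)\cdot\E[c(H)+c(D)]$.
\end{lem}
\begin{proof}
We have $\Phi(\emptyset)=c_r(S)+\sum_{i\ge1}w_ic_S(A_i)$. With $Q_j=A_{i_j}$, Lemma~\ref{lem:exchange} shows that its expectation is $\lambda\cdot\E[\alpha\,c_r(S)+\sum_jc_{R_j}(Q_j)]$. Apply Lemma~\ref{lem:moats} with $\beta=\alpha$.
\end{proof}

\begin{algorithm}[h]
\caption{Stochastic Steiner Tree -- Final Algorithm}\label{alg:final}
Draw the sample $\cL=(i_1,\dots,i_t)$\;
Set $\nu=2n(t+4)+h$, $N=\lceil\nu\ln2\rceil$, and $\cP=\emptyset$\;
\For{$j=1,\dots,N$}{
Let $\theta_j=(1-1/\nu)^{N-j}$\;
Add to $\cP$ a piece $P$ minimizing $\price(P)+\theta_j\,\Phi(\cP\cup\{P\})$\;
}
Output the solution given by Lemma~\ref{lem:realize}\;
\end{algorithm}

Each round takes polynomial time although there are exponentially many pieces. The edges offered in layer $i$ depend only on $P_0$ and $P_i$. We can therefore try all $n^{O(k)}$ choices of $P_0$ and, for each of them, optimize every $P_i$ separately by enumeration.

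\begin{lem}\label{lem:greedy}
Fix $\cL$, and let $\cQ$ be any family of at most $\nu$ pieces. The final family $\cP$ satisfies
\[ \price(\cP)+\Phi(\cP)\le(\ln2+\epsilon)\cdot\price(\cQ)+\tfrac12\Phi(\cQ)+\tfrac12\Phi(\emptyset). \]
\end{lem}
\begin{proof}
Pad $\cQ$ with copies of the empty piece until it has $\nu$ members. Let $\cP_j$ be the family after round $j$, put $\theta_0=(1-1/\nu)^N$, and define
\[ \Psi_j=\price(\cP_j)+\theta_j\bigl(\Phi(\cP_j)-\Phi(\cQ)\bigr). \]
Suppose round $j$ added a uniformly random member $P$ of $\cQ$. Its expected price would be $\price(\cQ)/\nu$. Apply Theorem~\ref{thm:bridge} in each layer with $\gamma=1-1/\nu$, and use $\Phi(\cP_{j-1}\cup\cQ)\le\Phi(\cQ)$. This gives
\[ \E\bigl[\Phi(\cP_{j-1}\cup\{P\})\bigr]-\Phi(\cQ)\le(1-1/\nu)\bigl(\Phi(\cP_{j-1})-\Phi(\cQ)\bigr). \]
The algorithm's choice is at least as good, so $\Psi_j\le\Psi_{j-1}+\price(\cQ)/\nu$. Summing over the rounds,
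\[ \price(\cP)+\Phi(\cP)\le\frac N\nu\,\price(\cQ)+\Phi(\cQ)+\theta_0\bigl(\Phi(\emptyset)-\Phi(\cQ)\bigr). \]
The lemma follows because $N/\nu\le\ln2+\epsilon$, $\theta_0\le\frac12$, and $\Phi(\cQ)\le\Phi(\emptyset)$.
\end{proof}

It remains to exhibit a good family $\cQ$. We prove the following in Section~\ref{sec:pieces}.

\begin{lem}\label{lem:pieces}
For every list $\cL$ one can choose a family $\cQ$ of at most $\nu$ pieces so that
\begin{align*}
\E[\price(\cQ)]&\le(1+\lambda)\cdot\E[c(D)]+18\epsilon\cdot\E[c(H)],\\
\E[\Phi(\cQ)]&\le(1+\lambda)\cdot\E[c(H)-c(D)].
\end{align*}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main} in the explicit model]
By Lemmas~\ref{lem:realize}--\ref{lem:pieces} and $\E[c(H)]\le\OPT$, the expected cost of Algorithm~\ref{alg:final} is at most
\[ (1+\lambda)\cdot\E[c(H)+\ln2\cdot c(D)]+O(\epsilon)\cdot\OPT. \]
Let $a_1=1+\ln2\cdot e^{-1-1/\ln2}$ and $a_2=1+\ln2$. By Lemma~\ref{lem:expect} with $b=\ln2$, the first term is at most
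\[ (1+1/\alpha)\,a_1\,\OPT_1+(1+\alpha)\,a_2\,\OPT_2. \]
At $\alpha=a_1/a_2\approx0.626$, both coefficients equal $a_1+a_2=\rho^*$. Take a rational $\alpha$ within $\epsilon$ of this value, and rescale $\epsilon$. The running time is polynomial in $t$ and the input size, and hence polynomial in expectation.
\end{proof}

\section{Constructing the Pieces}\label{sec:pieces}

This section proves Lemma~\ref{lem:pieces}. We first choose the hubs, then describe a solution of the desired cost, and finally cut it into pieces. These objects are used only in the analysis.

\subsection{Ports and Hubs}

Fix a list $\cL$. Every edge below a pendant edge is pendant. The other edges of $T_j$ therefore form a subtree $K_j$ containing $r$, from which the pendant edges hang in subtrees. A \emph{port} of $T_j$ is a node of $K_j$ that belongs to $A_{i_j}$ or is incident to a pendant edge of $T_j$. Let $U_j$ be the set of ports of $T_j$, and put
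\[ U=\{r\}\cup\bigcup_jU_j,\qquad U_{-j}=\{r\}\cup\bigcup_{l\ne j}U_l. \]

Every leaf of $K_j$ other than $r$ is a port. A shared edge survives in $K_l$ for each tree $T_l$ containing it, and every edge of $K_j$ has a shared edge at or below it. So the trees $K_1,\dots,K_t$ have no pendant edges, and their union has cost $c(H)-c(D)$. Lemma~\ref{lem:moats} applied to them gives
\begin{equation}\label{eq:ports}
\alpha\cdot c_r(U)+\sum_jc_{U_{-j}}(U_j)\le(1+\alpha)\bigl(c(H)-c(D)\bigr).
\end{equation}

A \emph{strand} of $T_j$ is a maximal downward path of pendant edges whose interior nodes have one child and lie outside $A_{i_j}$. The strands partition the pendant edges. The lower end of a strand lies in $A_{i_j}$ or has at least two children.

On each strand $Y$, mark both ends. Then walk down from the top, marking a node whenever its distance along $Y$ from the previous mark exceeds $\epsilon\,c(Y)$. Fewer than $h$ interior nodes are marked, and every node of $Y$ is within $\epsilon\,c(Y)$ of a mark. The set $X(\cL)$ of \emph{hubs} consists of $U$ and all marked nodes.

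The next lemma says that the hubs chosen without knowing one scenario are close to the ports that this scenario would like to use.

\begin{lem}\label{lem:hubs}
With $H$ and the ports defined by the full list $\cL$,
\[ \sum_{j=1}^t\ \sum_{u\in U_{-j}}c\bigl(u,X(\cL-j)\bigr)\le2\epsilon\cdot c(H). \]
\end{lem}
\begin{proof}
Consider $l\ne j$ and a port $u\in U_l$ with $u\notin X(\cL-j)$. Deleting $T_j$ can only enlarge the set of pendant edges of $T_l$. If $u$ remained in $K_l$, it would still be a port and thus a hub. So the edge $e$ above $u$ in $T_l$ is pendant for $\cL-j$. Since ends of strands are hubs, $u$ is an interior node of a strand $Y$ of $T_l$ for $\cL-j$. In particular, $c(u,X(\cL-j))\le\epsilon\,c(Y)$.

The node $u$ has one child and lies outside $A_{i_l}$. It is a port for $\cL$, so for $\cL$ the edge below $u$ is pendant and $e$ is not. Hence $e$ is shared, and $T_j$ is the only other tree containing it. Thus the pair $(l,u)$ determines $j$ and $Y$.

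It remains to show that each edge $e'$ of $H$ lies on $Y$ for at most two pairs $(l,u)$. If $e'\in Y$, then $e'$ belongs to $T_l$ and to no tree other than $T_l$ and $T_j$. So there are at most two choices of $l$. Given $l$, take the maximal downward path of $T_l$ through $e'$ whose interior nodes have one child and lie outside $A_{i_l}$. The node $u$ is an interior node of this path at which the edges change from non-pendant to pendant for $\cL$. There is at most one such node.
\end{proof}

\subsection{Blueprints}

A \emph{blueprint} for a set $Q\subseteq V$ is a rooted tree whose nodes are located at points of $V$, possibly several at one point. Each edge costs the distance between its ends and is either \emph{paid} or a \emph{link}. We require the following.
\begin{enumerate}
\item[(B1)] Every leaf other than the root is located in $Q$.
\item[(B2)] Every node is joined by a path of paid edges to the root or to a node located in $Q$.
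\item[(B3)] Every downward path whose interior nodes have one child and lie outside $Q$ has at most $h+2$ edges.
\end{enumerate}
Paid edges will be bought as parts of pieces, and links will become offered edges.

\paragraph{The first stage.}
Take a minimum spanning tree on $U$, rooted at $r$, and make its edges links. From each port hang its pendant subtrees, with every strand shortcut to its marked nodes. Make these edges paid.

The result $B_0$ is a blueprint for $S$. Properties (B1) and (B2) hold because each port is in $S$ or carries a pendant subtree, and the leaves of such subtrees are in $S$. For (B3), a node outside $S$ with one child is either an interior mark or a port whose child is reached by a paid edge. So at most $h$ such nodes occur consecutively. The blueprint contains every point of $S$ and every hub. Its paid edges cost at most $c(D)$, and its links cost $c_r(U)$.

\paragraph{Scenario $i$.}
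Append $i$ to $\cL$. In this extended list, let $D'$ and $U'$ be the pendant edges and the ports of the new tree, and let $R$ consist of $r$ and the ports of the other trees.

Take a forest attaining $c_R(U')$, make its edges links, and discard the isolated roots that are not in $U'$. From each point of $U'$ hang its pendant subtrees in the new tree, with every strand shortcut to a single paid edge. Finally, join each remaining $u\in R$ by a paid edge to a nearest hub in $X(\cL)$, creating one new root node for each hub used. These are the hubs of the original list, so they do not depend on $i$.

We obtain blueprints for $A_i$, rooted at distinct hubs, that together contain every point of $A_i$. Properties (B1) and (B2) hold as before, since each remaining node of $R\setminus U'$ has a child and a paid edge to its root. A path as in (B3) has at most two interior nodes, one from $R$ and one from $U'$. The links cost $c_R(U')$, and the paid edges cost at most $c(D')+\sum_{u\in R}c(u,X(\cL))$.

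\medskip
Let $\Pi$ be the total cost of all paid edges and $\Lambda$ the total cost of all links, where the edges of scenario $i$ are weighted by $w_i$ and those of $B_0$ by $1$.

\begin{lem}\label{lem:blueprints}
$\E[\Pi]\le(1+\lambda)\,\E[c(D)]+2\epsilon\lambda\,\E[c(H)]$ and $\E[\Lambda]\le(1+\lambda)\,\E[c(H)-c(D)]$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:exchange} to the bounds just given for scenario $i$. Appending $i_j$ to $\cL-j$ restores $\cL$ up to order. So $U'$ becomes $U_j$, the set $R$ becomes $U_{-j}$, and $D'$ becomes the set of pendant edges of $T_j$. Therefore
\begin{align*}
\E[\Pi]&\le\E[c(D)]+\lambda\cdot\E\Bigl[c(D)+\sum_j\sum_{u\in U_{-j}}c\bigl(u,X(\cL-j)\bigr)\Bigr],\\
\E[\Lambda]&=\E[c_r(U)]+\lambda\cdot\E\Bigl[\sum_jc_{U_{-j}}(U_j)\Bigr].
\end{align*}
Now use Lemma~\ref{lem:hubs} and~\eqref{eq:ports}.
\end{proof}

\subsection{Cutting Blueprints into Pieces}

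\begin{lem}\label{lem:cut}
For every list $\cL$ there is a family $\cQ$ of at most $2n(t+4)$ pieces with $\price(\cQ)\le\Pi+2\epsilon(\Pi+\Lambda)$ and $\Phi(\cQ)\le\Lambda$.
\end{lem}
\begin{proof}
\emph{Cutting one blueprint.}
Let $B$ be a blueprint for $Q$. Replace each node with $d>2$ children by $d-1$ colocated nodes with two children each, joined by paid edges of cost zero. This preserves (B1)--(B3) and at most doubles the number of edges. Call a node \emph{key} if it is the root, is located in $Q$, or has two children. Its \emph{depth} is the number of key nodes strictly above it.

From each non-root key node outside $Q$, step to its left child and then keep stepping to the right or only child until $Q$ is reached. These paths are edge-disjoint. Hence $\sum_zc(z,Q)\le c(B)$, where $z$ ranges over the non-root key nodes. Group these nodes by depth modulo $h$. One of the $h$ groups, say $Z$, satisfies
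\[ \sum_{z\in Z}c(z,Q)\le\epsilon\cdot c(B). \]
For each $z\in Z$, fix a nearest point $q(z)\in Q$.

Cut $B$ into edge-disjoint subtrees, called \emph{parts}, by separating the edge above each $z\in Z$ from the edges below it. Each $z$ lies in at most two parts. The part containing the root is the \emph{top part}. A part has fewer than $2^{h+1}$ key nodes, so by (B3) it has at most $(h+2)2^{h+1}$ nodes and at most that many edges.

For a part $J$, let $E_J$ consist of its paid edges and the edges $zq(z)$ for $z\in Z\cap V(J)$, viewed as edges on $V$. Then $|E_J|\le k_0$. The sets $E_J$ together cost at most $2\epsilon\,c(B)$ more than the paid edges of $B$. They also have the following property.
\begin{quote}
$(*)$ Every node of $J$ is connected by $E_J$ to a point of $Q$ or, if $J$ is the top part, to the root of $B$.
\end{quote}
Indeed, the path given by (B2) either stays in $J$ or leaves it at some $z\in Z$, which $E_J$ joins to $q(z)$.

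\emph{Forming the pieces.}
Cut all blueprints in this way. Assign each hub to one part of $B_0$ that contains it, so that each part receives at most $k_0$ hubs. For each part $J$ of $B_0$, create a piece with $P_0=E_J$. For $i\ge1$, its coordinate $P_i$ is the union of the sets $E_{J'}$, where $J'$ ranges over the top parts of scenario $i$ whose root hub is assigned to $J$. Thus $|P_i|\le k_0^2=k$. After the splitting step $B_0$ has at most $2n(t+1)$ edges, so this creates at most $2n(t+1)$ pieces.

Before splitting, the blueprints of one scenario have at most $n$ links, $n$ strand edges, and $n$ edges to hubs. They therefore have at most $6n$ parts that are not top parts. Create $6n$ further pieces with $P_0=\emptyset$. For every scenario $i$, use the sets $E_{J'}$ of its remaining parts as the $i$th coordinates of distinct pieces among these, and leave unused coordinates empty. This defines $\cQ$, and the bounds on its size and price follow.

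\emph{Bounding $\Phi(\cQ)$.}
Let $J$ be a part belonging to layer $i$, and take reaches with respect to the piece that received $E_J$. The root of a top part lies in $\Gamma_i(r)$. For $i=0$ this root is $r$. For $i\ge1$ it is a hub, and $(*)$ for $B_0$ shows that $P_0$ connects this hub to $S$. By $(*)$, we can therefore label each node $v$ of $J$ with a node $\ell_J(v)$ of layer $i$ such that $v\in\Gamma_i(\ell_J(v))$.

For each link $uv$ of $J$, the piece offers an edge between $\ell_J(u)$ and $\ell_J(v)$ of cost at most $c(u,v)$, unless the labels coincide. Each of the following pairs has intersecting reaches, so its members coincide or are joined by an offered edge of cost zero:
\begin{itemize}
\item $\ell_J(u)$ and $\ell_J(v)$, for a paid edge $uv$ of $J$;
\item $\ell_J(z)$ and $q(z)$, for a node $z\in Z$ of $J$;
\item $\ell_J(v)$ and $a$, if $v$ is located at a node $a$ of layer $i$;
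\item $\ell_J(v)$ and $r$, if $v$ is the root of the blueprint.
\end{itemize}
These offered edges connect all labels within a part. Two parts meeting at $z$ are connected through $q(z)$, and every top part is connected to $r$. Every node of the layer other than $r$ occurs in some part. So these edges connect layer $i$, and $\Phi_i(\cQ)$ is at most the cost of its links. Summing with the weights $w_i$ gives $\Phi(\cQ)\le\Lambda$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pieces}]
Take $\cQ$ from Lemma~\ref{lem:cut} and apply Lemma~\ref{lem:blueprints}. Since $\lambda\le2$ and $\epsilon\le1$, we have $\E[\Pi+\Lambda]\le7\,\E[c(H)]$. The error terms in the price thus total at most $(4+14)\,\epsilon\cdot\E[c(H)]$.
\end{proof}

\section{The Black-Box Model}\label{sec:blackbox}

The number of rounds in Algorithm~\ref{alg:final} does not depend on $m$. In round $j$, the algorithm chooses $P_0$ to minimize
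\[ c(P_0)+\theta_j\Phi_0(\cP\cup\{P\})+\sum_{i\ge1}w_i\psi_i(P_0),\qquad\text{where}\quad\psi_i(P_0)=\min_{P_i}\bigl(c(P_i)+\theta_j\Phi_i(\cP\cup\{P\})\bigr). \]
Break ties in a fixed order. Then the whole history of layer $i$ can be computed from $A_i$, $S$, and the sequence of sets $P_0$ chosen so far. We need only store that sequence, and we can compute $\psi_i$ or $F_i$ whenever $A_i$ is drawn. It remains to estimate the sum over scenarios. Taking $P_i=\emptyset$ shows $0\le\psi_i(P_0)\le c_r(A_i)$. As in~\cite{CCP05}, we treat rare expensive scenarios separately.

\begin{proof}[Proof of Theorem~\ref{thm:main} in the black-box model]
Draw $s=\lceil\sigma/\epsilon\rceil$ scenarios, and let $\Delta$ be the largest value of $c_r(A)$ among them. Doubling $T(i)$ shows $c_r(A_i)\le2c(F_0^*)+2c(F_i^*)$. Since $\sigma\ge1$, this gives $\E[\Delta]\le2s\cdot\OPT$.

Call scenario $i$ \emph{large} if $c_r(A_i)>\Delta$. By symmetry, a fresh draw is large with probability at most $1/(s+1)$. So the expected total weight of the large scenarios is at most $\epsilon$. We serve a large scenario entirely in the second stage, with a minimum spanning tree on $A_i\cup\{r\}$. If $L$ denotes the contribution of the large scenarios to $\OPT_2$, this costs at most $2\epsilon\,\OPT_1+2\,\E[L]$ in expectation.

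Now run Algorithm~\ref{alg:final} with every large scenario replaced by the empty set. This instance has optimum at most $\OPT-L$, and all values $\psi_i(P_0)$ lie in $[0,\Delta]$. Let $\chi=n^{O(k)}$ be the number of choices for $P_0$. In each round, estimate every sum $\sum_iw_i\psi_i(P_0)$ by $\sigma$ times the average over
\[ s'=\bigl\lceil(2N\chi\sigma s/\epsilon)^2\bigr\rceil \]
fresh draws, and choose the $P_0$ whose estimated objective is smallest.

Conditioned on the past, each estimate is unbiased with standard deviation at most $\sigma\Delta/\sqrt{s'}$. The chosen piece is worse than the best one by at most twice the largest error, and hence by at most $2\chi\sigma\Delta/\sqrt{s'}\le\epsilon\Delta/(sN)$ in expectation. These losses add to the inequalities $\Psi_j\le\Psi_{j-1}+\price(\cQ)/\nu$ in the proof of Lemma~\ref{lem:greedy}. Over all $N$ rounds their expected total is at most $\epsilon\,\E[\Delta]/s\le2\epsilon\cdot\OPT$.

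The expected cost is therefore at most
\[ (\rho^*+O(\epsilon))\cdot\E[\OPT-L]+2\,\E[L]+4\epsilon\cdot\OPT\le(\rho^*+O(\epsilon))\cdot\OPT. \]
Rescaling $\epsilon$ completes the proof.
\end{proof}

\section{Conclusion}

The sampling form of the Bridge Lemma applies to two-stage problems once a sampled object is allowed to act in every scenario. For SST it lowers the factor on pendant edges from $2$ to $1+\ln2$, which gives the ratio $2.754$. The exponent of our running time grows quickly with $1/\epsilon$, and we have no evidence that the ratio is best possible.

For ordinary \textsc{Steiner Tree}, the witness trees of~\cite{BGRS13} improve $1+\ln2$ to $\ln4$. We do not know how to combine them with Lemma~\ref{lem:moats}. It would also be interesting to extend that lemma to the unrooted and forest versions of the problem, where scenarios that share an edge need not share a root.

\end{document}
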